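\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OA}{\Omega^\bullet(A)}
\newcommand{\OB}{\Omega^\bullet(B)}
\newcommand{\OH}{\Omega^\bullet(H)}
\newcommand{\one}{^{\langle 1\rangle}}
\newcommand{\two}{^{\langle 2\rangle}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\co}{\mathrm{co}}

\title{{\bf On the graded Hopf--Galois extension of a complete calculus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

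\maketitle

\begin{abstract}
We give a short proof that a complete calculus on a quantum principal bundle is a graded Hopf--Galois extension of its base forms. A division argument shows that Hopf modules over the total space forms are generated by their coinvariants, and we apply this to the kernel of the canonical map. No connection and no presentation of the calculi is needed. The formula for the graded translation map and exactness of the Atiyah sequence follow as well. Faithful flatness can be weakened to flatness, and an example shows that it cannot be dropped altogether.
\end{abstract}

\tableofcontents

\section{Introduction}

In noncommutative geometry a principal bundle is modelled by a faithfully flat Hopf--Galois extension $B=A^{\co H}\subseteq A$. Following \DJ ur\dj evi\'c \cite{DurII}, one equips it with differential calculi $\OA$ and $\OH$ to which the coaction extends. Such calculi are called complete, and their central property is that principality passes from functions to forms: the canonical map
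$$
\chi^\bullet\colon\OA\otimes_{\OB}\OA\to\OA\otimes\OH
$$
is bijective. In this generality, and with an explicit inverse, this is the theorem of Del Donno, Latini and Weber \cite[Theorem 5.3]{DLW}.

We know two proofs. The one of \DJ ur\dj evi\'c \cite[Proposition 2]{DurHG} concerns compact quantum groups. It starts from a connection and a covariant lift of the invariant forms $\Lambda^\bullet$ to the tensor algebra, invokes the resulting decompositions $\hor^\bullet\otimes\Lambda^\bullet\cong\OA\cong\Lambda^\bullet\otimes\hor^\bullet$, and compares leading terms. For other Hopf algebras the connection, the lift and a two-sided decomposition of the horizontal forms $\hor^\bullet$ remain as assumptions \cite[Section 4]{DurHG}. The proof in \cite{DLW} constructs the inverse first. There one checks that a formula for the graded translation map respects the relations of a maximal prolongation $\OH$. Both composites are then expanded in degrees one and two, and higher degrees are left to an induction. The survey \cite{DLW2} also refers to \cite[Satz 5.5.6]{SchThesis}, which we have not been able to consult.

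The proof given here uses neither connections nor decompositions, and it checks no relations. It has three steps.
\begin{enumerate}
\item[i.)] By the Leibniz rule, $\chi^\bullet$ is surjective.
\item[ii.)] Surjectivity allows one to cancel the leading term of the coaction on any element of any Hopf module. Together with flat descent in degree zero, this shows that Hopf modules are generated by their coinvariants.
\item[iii.)] The kernel of the canonical map on $\OA\otimes\OA$ is a Hopf module, and its coinvariants vanish in the balanced tensor product. Hence $\chi^\bullet$ is injective.
\end{enumerate}
That the graded translation map is well-defined is then a consequence of the theorem. All degrees and all complete calculi on $H$ are treated at once. The only result we quote is Schneider's left-right symmetry of faithful flatness for $B\subseteq A$.

Several of the ideas are borrowed. Leading terms are used in \cite{DurHG}, and such arguments go back to Milnor and Moore \cite{MM}. The recursion in step i.) is an instance of the product rule for the translation map in \cite{DurHG,DLW}. Flat descent in degree zero is classical \cite{DoiTak,Schn90}, and we include its proof. The link between generators and the Galois property is known from the theory of corings \cite{Wis}, and the unbalanced canonical map is exploited as a morphism of Hopf modules in \cite{SchSch}. Our contribution is to carry out the division in an arbitrary Hopf module, so that it applies directly to the kernel.

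Section \ref{sec:prelim} contains the definitions and Section \ref{sec:main} the proof. Section \ref{sec:ex} is independent of the proof. It shows that the theorem does not extend to arbitrary Hopf--Galois extensions, contrary to a side remark in \cite[Remark 3.3 iv.)]{DLW}.

\subsection*{Conventions and notation}

We work over a field $\Bbbk$, and $(H,\Delta,\varepsilon,S)$ is a Hopf algebra. We write $\Delta(h)=h_1\otimes h_2$ for its coproduct and $\Delta_A(a)=a_0\otimes a_1$ for a right coaction. A repeated upper index $i$ indicates a finite sum. Wedge products are written as juxtaposition. The tensor product of two differential graded algebras (DGAs) has product and differential
$$
(\omega\otimes\theta)(\eta\otimes\xi)=(-1)^{|\theta||\eta|}\omega\eta\otimes\theta\xi,\qquad
\dd_\otimes(\omega\otimes\theta)=\dd\omega\otimes\theta+(-1)^{|\omega|}\omega\otimes\dd\theta.
$$

\section{Quantum principal bundles}\label{sec:prelim}

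This section fixes the setting, in the terminology of \cite{DLW}.

\subsection{Hopf--Galois extensions}

Let $A$ be a right $H$-comodule algebra and $B=A^{\co H}=\{a\in A~|~\Delta_A(a)=a\otimes1\}$.

\begin{definition}
The inclusion $B\subseteq A$ is a \textbf{Hopf--Galois extension} if
$$
\chi\colon A\otimes_BA\to A\otimes H,\qquad a\otimes_Ba'\mapsto aa'_0\otimes a'_1
$$
is bijective. Its \textbf{translation map} is $\tau(h):=\chi^{-1}(1\otimes h)$. It is a \textbf{quantum principal bundle} (QPB) if moreover $S$ is invertible and $A$ is faithfully flat as a right $B$-module.
\end{definition}

By \cite[Theorem I]{Schn90}, if $S$ is invertible, a Hopf--Galois extension is faithfully flat as a right $B$-module if and only if it is faithfully flat as a left $B$-module. In particular, every QPB is a flat left $B$-module.

\subsection{Complete calculi}

A \textbf{differential calculus} on $A$ is a DGA $\OA=\bigoplus_{k\geq0}\Omega^k(A)$ with $\Omega^0(A)=A$, in which $\Omega^k(A)$ is spanned by the products $a^0\dd a^1\cdots\dd a^k$.

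\begin{definition}[\cite{DurII,DLW}]
Differential calculi $\OH$ and $\OA$ are \textbf{complete} if $\Delta$ and $\Delta_A$ extend to DGA morphisms
$$
\Delta^\bullet\colon\OH\to\OH\otimes\OH,\qquad\Delta_A^\bullet\colon\OA\to\OA\otimes\OH.
$$
The algebra of \textbf{base forms} is $\OB:=\{\omega\in\OA~|~\Delta_A^\bullet(\omega)=\omega\otimes1\}$.
\end{definition}

Extend $\varepsilon$ by zero to positive degrees. Then $\Delta^\bullet$ and $\Delta_A^\bullet$ are coassociative and counital, because a DGA morphism out of a calculus is determined in degree zero. In particular, the component $\theta_{-1}\otimes\theta_0$ of $\Delta^\bullet(\theta)$ in $H\otimes\OH$ defines a left $H$-coaction. The usual projection onto its coinvariants $\Lambda^\bullet$ is $\pi(\theta):=S(\theta_{-1})\theta_0$. The antipode axiom gives
\begin{equation}\label{eq:pi}
\pi(h\theta)=\varepsilon(h)\pi(\theta),\qquad\theta_{-1}\pi(\theta_0)=\theta
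\end{equation}
for $h\in H$ and $\theta\in\OH$.

\section{The graded Hopf--Galois extension}\label{sec:main}

Throughout this section $B\subseteq A$ is a Hopf--Galois extension and $\OH$, $\OA$ are complete calculi. Sections \ref{sec:lift}--\ref{sec:thm} carry out the three steps of the proof, and Section \ref{sec:Atiyah} deduces the Atiyah sequence. We work with the unbalanced canonical map
$$
\chi'\colon\OA\otimes\OA\to\OA\otimes\OH,\qquad\omega\otimes\eta\mapsto(\omega\otimes1)\Delta_A^\bullet(\eta),
$$
which induces $\chi^\bullet$ on $\OA\otimes_{\OB}\OA$. Forms act on the domain of $\chi'$ by left multiplication on the first factor and right multiplication on the second, and
\begin{equation}\label{eq:bilinear}
\chi'(\omega T\eta)=(\omega\otimes1)\chi'(T)\Delta_A^\bullet(\eta)\qquad\text{for }T\in\OA\otimes\OA.
\end{equation}

\subsection{Lifting the translation map}\label{sec:lift}

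For each $h\in H$ choose any representative $h\one\otimes h\two\in A\otimes A$ of $\tau(h)$, with summation understood. Define tensors $T(h^0,\ldots,h^k)\in\OA\otimes\OA$ of total degree $k$ by $T(h):=h\one\otimes h\two$ and
\begin{equation}\label{eq:recursion}
T(h^0,\ldots,h^k,g):=(-1)^k\dd(g\one)\,T(h^0,\ldots,h^k)\,g\two+g\one\,T(h^0,\ldots,h^k)\,\dd(g\two).
\end{equation}

\begin{lemma}\label{lem:onto}
We have $\chi'(T(h^0,\ldots,h^k))=1\otimes h^0\dd h^1\cdots\dd h^k$. In particular, $\chi'$ is surjective.
\end{lemma}
\begin{proof}
For $k=0$ this is the definition of $\tau$. Assume it for $\theta=h^0\dd h^1\cdots\dd h^k$. Apply \eqref{eq:bilinear} to \eqref{eq:recursion} and move $1\otimes\theta$ to the left, which absorbs the sign. This gives
\begin{align*}
\chi'(T(h^0,\ldots,h^k,g))
&=(1\otimes\theta)\Big((\dd g\one\otimes1)\Delta_A(g\two)+(g\one\otimes1)\,\dd_\otimes\Delta_A(g\two)\Big)\\
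&=(1\otimes\theta)\,\dd_\otimes\chi(\tau(g))=1\otimes\theta\,\dd g.
\end{align*}
Surjectivity follows from left $\OA$-linearity.
\end{proof}

\subsection{Hopf modules and leading terms}\label{sec:modules}

\begin{definition}
A \textbf{Hopf module} is a right $\OA$-module $M$ with a coassociative counital coaction $\rho\colon M\to M\otimes\OH$ such that $\rho(m\omega)=\rho(m)\Delta_A^\bullet(\omega)$, where $(m\otimes\theta)(\omega\otimes\xi):=(-1)^{|\theta||\omega|}m\omega\otimes\theta\xi$. Its \textbf{horizontal} and \textbf{coinvariant} elements form the subspaces
$$
M^\hor:=\rho^{-1}(M\otimes H),\qquad M^\co:=\{m\in M~|~\rho(m)=m\otimes1\}.
$$
\end{definition}

Note that $M^\hor$ is a right $A$-module and that $\OA$ itself is a Hopf module with $\rho=\Delta_A^\bullet$. For every Hopf module we denote by $\rho_k$ the component of $\rho$ in $M\otimes\Omega^k(H)$ and set $\pi_k:=(\id\otimes\pi)\circ\rho_k$.

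\begin{lemma}\label{lem:leading}
Let $M$ be a Hopf module, $m\in M$ and $k\geq0$.
\begin{enumerate}
\item[i.)] If $\rho_\ell(m)=0$ for all $\ell>k$, then $\rho_k(m)\in M^\hor\otimes\Omega^k(H)$.
\item[ii.)] If $\pi_k(m)=0$, then $\rho_k(m)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta^{j,k}$ be the component of $\Delta^\bullet$ in $\Omega^j(H)\otimes\Omega^k(H)$. Coassociativity reads
$$
(\rho_j\otimes\id)\rho_k(m)=(\id\otimes\Delta^{j,k})\rho_{j+k}(m).
$$
The cases $j>0$ give i.). For ii.) write $\rho_k(m)=m^i\otimes\theta^i$. The case $j=0$ gives $(\rho_0\otimes\id)\pi_k(m)=m^i\otimes\theta^i_{-1}\otimes\pi(\theta^i_0)$. By \eqref{eq:pi}, multiplying the last two factors recovers $\rho_k(m)$.
\end{proof}

Part i.) of the next proposition is the division argument, and part ii.) is classical descent.

\begin{proposition}\label{prop:generated}
Let $M$ be a Hopf module.
\begin{enumerate}
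\item[i.)] $M=M^\hor\,\OA$.
\item[ii.)] If $A$ is flat as a left $B$-module, then $M^\hor=M^\co A$, and hence $M=M^\co\,\OA$.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item[i.)] Suppose that $\rho_\ell(m)=0$ for all $\ell>k$. We show $m\in M^\hor\,\OA$ by induction on $k$, the case $k=0$ being trivial. Taking components in $A\otimes\Omega^k(H)$ in Lemma \ref{lem:onto}, we can write, for every $\theta\in\Omega^k(H)$,
\begin{equation}\label{eq:top}
1\otimes\theta=(a^i\otimes1)\rho_k(\eta^i)\qquad\text{with }a^i\in A,\ \eta^i\in\Omega^k(A).
\end{equation}
Together with Lemma \ref{lem:leading} i.) this gives
$$
\rho_k(m)=(w^i\otimes1)\rho_k(\omega^i)\qquad\text{for some }w^i\in M^\hor,\ \omega^i\in\Omega^k(A).
$$
Put $n:=w^i\omega^i$. Since the $w^i$ are horizontal, $\rho_\ell(n)=\rho_0(w^i)\rho_\ell(\omega^i)$ for all $\ell$. This vanishes for $\ell>k$. For $\ell=k$ the first identity in \eqref{eq:pi} yields
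$$
\pi_k(n)=(w^i\otimes1)\pi_k(\omega^i)=\pi_k(m).
$$
Thus $\rho_k(m-n)=0$ by Lemma \ref{lem:leading} ii.), and the induction hypothesis applies to $m-n$.

\item[ii.)] Let $W:=M^\hor$, so that $\rho(W)\subseteq W\otimes H$ by Lemma \ref{lem:leading} i.). For every right $A$-module $U$, applying $U\otimes_A-$ to $\chi$ gives a bijection
$$
\chi_U\colon U\otimes_BA\to U\otimes H,\qquad u\otimes_Ba\mapsto ua_0\otimes a_1.
$$
Given $w\in W$, let $w^i\otimes_Ba^i:=\chi_W^{-1}(\rho(w))$. Then $w=w^ia^i$ by counitality. Now take $U=W\otimes H$, with $A$ acting through $\Delta_A$. Then
$$
\chi_U\big((\rho(w^i)-w^i\otimes1)\otimes_Ba^i\big)=(\rho\otimes\id)\rho(w)-(\id\otimes\Delta)\rho(w)=0.
$$
The right $B$-linear map $W\to U$, $v\mapsto\rho(v)-v\otimes1$, has kernel $M^\co$. So injectivity of $\chi_U$ and flatness imply $w^i\otimes_Ba^i\in M^\co\otimes_BA$, whence $w\in M^\co A$.\qedhere
\end{enumerate}
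\end{proof}

\subsection{Bijectivity of the canonical map}\label{sec:thm}

\begin{theorem}[{cf.\ \cite[Proposition 5.2 and Theorem 5.3]{DLW}}]\label{thm:main}
Let $B=A^{\co H}\subseteq A$ be a QPB or, more generally, a Hopf--Galois extension which is flat as a left $B$-module. For any complete calculi $\OH$ and $\OA$ the map
$$
\chi^\bullet\colon\OA\otimes_{\OB}\OA\to\OA\otimes\OH
$$
is an isomorphism of graded vector spaces. There is a well-defined graded extension $\tau^\bullet\colon\OH\to\OA\otimes_{\OB}\OA$ of $\tau$ which sends $h^0\dd h^1\cdots\dd h^k$ to the class of $T(h^0,\ldots,h^k)$, and
$$
(\chi^\bullet)^{-1}(\omega\otimes\theta)=\omega\,\tau^\bullet(\theta).
$$
\end{theorem}
\begin{proof}
The map $\chi^\bullet$ preserves degrees and is surjective by Lemma \ref{lem:onto}. Regard $\OA\otimes\OA$ as a Hopf module through its second factor. Its coinvariants are $\OA\otimes\OB$. The subspace $M:=\ker\chi'$ is a submodule by \eqref{eq:bilinear}. It is a subcomodule because, by coassociativity,
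$$
(\chi'\otimes\id)\circ(\id\otimes\Delta_A^\bullet)=(\id\otimes\Delta^\bullet)\circ\chi'.
$$
Hence $M=M^\co\,\OA$ by Proposition \ref{prop:generated}. An element of $M^\co$ has the form $\omega^i\otimes\eta^i$ with $\eta^i\in\OB$ and $\omega^i\eta^i\otimes1=\chi'(\omega^i\otimes\eta^i)=0$. Its class in the balanced tensor product is therefore $\omega^i\eta^i\otimes_{\OB}1=0$. The quotient map is right $\OA$-linear, so it annihilates all of $M$. Thus $\chi^\bullet$ is injective.

Define $\tau^\bullet(\theta):=(\chi^\bullet)^{-1}(1\otimes\theta)$. Lemma \ref{lem:onto} shows that it takes the stated values, and the formula for the inverse follows from left $\OA$-linearity.
\end{proof}

The map $\tau^\bullet$ is the one of \cite[Proposition 5.2]{DLW}. Indeed, \eqref{eq:recursion} gives
$$
\tau^1(h\dd g)=\dd(g\one)h\one\otimes_{\OB}h\two g\two+g\one h\one\otimes_{\OB}h\two\dd(g\two).
$$
In higher degrees the legs of each further $\tau(h^j)$ are placed on the outside and one of them is differentiated. If this is the first leg, there is one minus sign for each of the $j-1$ earlier differentials, which is the sign rule stated there.

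\subsection{The Atiyah sequence}\label{sec:Atiyah}

The same lemmas give the Atiyah sequence, without any flatness assumption. Let $\hor^1:=\Omega^1(A)\cap\OA^\hor$. Endow $\Omega^1(A)$ with the $H$-coaction $\rho_0$, and write $\vartheta_0\otimes\vartheta_1$ for the analogous right coaction on $\Omega^1(H)$. The \textbf{vertical $1$-forms} $\mathrm{ver}^1:=A\otimes\Lambda^1$ carry the actions and coaction
$$
a(c\otimes\vartheta)a'=aca'_0\otimes S(a'_1)\vartheta a'_2,\qquad c\otimes\vartheta\mapsto c_0\otimes\vartheta_0\otimes c_1\vartheta_1.
$$
The \textbf{vertical projection} is $\pi_v:=\pi_1|_{\Omega^1(A)}$, that is, $\pi_v(a\dd a')=aa'_0\otimes S(a'_1)\dd a'_2$.

\begin{corollary}[{\cite[Lemma 3.7]{DurII}, \cite[Theorem 3.27]{DLW}}]
The sequence
$$
0\to\hor^1\to\Omega^1(A)\xrightarrow{\pi_v}\mathrm{ver}^1\to0
$$
is an exact sequence of right $H$-covariant $A$-bimodules.
\end{corollary}
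\begin{proof}
The map $\pi_v$ is left $A$-linear by \eqref{eq:pi} and right $A$-linear since $\pi(\theta h)=S(h_1)\pi(\theta)h_2$. It is colinear, since composing it with the coaction in either order sends $a\dd a'$ to $a_0a'_0\otimes S(a'_1)\dd a'_2\otimes a_1a'_3$. Its kernel is $\hor^1$ by Lemma \ref{lem:leading} ii.). Applying $\id\otimes\pi$ to \eqref{eq:top} for $\theta\in\Lambda^1$ shows that it is surjective.
\end{proof}

\section{An example without flatness}\label{sec:ex}

In this section we construct a complete calculus on a Hopf--Galois extension for which $\chi^\bullet$ is not injective. The extension is modelled on Beilinson's resolution of the diagonal of the projective line \cite{Bei}.

Let $R:=\Bbbk[\alpha,\beta,\gamma,\delta,y]/(\alpha\delta-\beta\gamma-1)$ and $H:=R/(\gamma)=\Bbbk[t^{\pm1},s,x]$, where $t,s,x$ are the classes of $\alpha,\beta,y$. In the usual matrix notation, define an algebra map $\Delta_R\colon R\to R\otimes H$ by
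$$
G:=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\mapsto\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\otimes\begin{pmatrix}t&s\\0&t^{-1}\end{pmatrix},\qquad y\mapsto y\otimes t^2+1\otimes x.
$$
Modulo $\gamma$ it makes $H$ the coordinate Hopf algebra of a semidirect product of the Borel subgroup of $\mathrm{SL}_2$ with the additive group, and $R$ is an $H$-comodule algebra. So is the matrix algebra $A:=M_2(R)$, with matrix units $e_{ij}$ and coaction
$$
\Delta_A(re_{ij}):=r_0e_{ij}\otimes r_1t^{i-j}.
$$
On $H$ we take the trivial calculus $\OH=H$, which is the maximal prolongation of the zero first order calculus. On $A$ we take $\OA=A\oplus A\,\dd y$, where $\dd y$ is central and $\dd a=(\partial a/\partial y)\dd y$. By the chain rule it is complete, with $\Delta_A^\bullet(\dd y)=\dd y\otimes t^2$.

\begin{proposition}
The extension $B=A^{\co H}\subseteq A$ is Hopf--Galois, but $\chi^\bullet$ is not injective.
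\end{proposition}
\begin{proof}
We first determine the base forms. Suppose that $\Delta_R(r)=r\otimes t^n$. Substituting $t=1$, $x=-y$ and either $s=-\beta/\alpha$ or $s=-\delta/\gamma$ shows that $r\in\Bbbk[\alpha^{\pm1},\gamma]\cap\Bbbk[\alpha,\gamma^{\pm1}]=\Bbbk[\alpha,\gamma]$. So the solutions $r$ are the homogeneous polynomials of degree $n$ in $\alpha,\gamma$, and $r=0$ if $n<0$. Coinvariance of $re_{ij}$ is the case $n=j-i$, and coinvariance of $re_{ij}\dd y$ is the case $n=j-i-2<0$. Thus
$$
\OB=B=\mathrm{span}_\Bbbk\{e_{11},e_{22},\alpha e_{12},\gamma e_{12}\}.
$$

Next, $A\otimes_BA$ is the direct sum of the four $R\otimes R$-modules $e_{ii}A\otimes_BAe_{jj}$. Each is presented by the generators $u_m=e_{im}\otimes_Be_{mj}$ for $m=1,2$ and the relations $(r\otimes1)u_2=(1\otimes r)u_1$ for $r=\alpha,\gamma$. Multiplying this column of two relations by $G^{-1}$, in the first tensor factor, turns them into
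$$
u_2=(\delta\otimes\alpha-\beta\otimes\gamma)u_1,\qquad fu_1=0,\qquad\text{where }f:=\alpha\otimes\gamma-\gamma\otimes\alpha.
$$
Hence each summand is $(R\otimes R)/(f)$. Up to the unit $t^{1-j}$, the canonical map sends it to $Re_{ij}\otimes H$ by $r\otimes r'\mapsto rr'_0\otimes r'_1$. This map is induced by the automorphism of $R\otimes R$ which fixes $R\otimes1$ and sends $1\otimes G\mapsto G\otimes G$ and $1\otimes y\mapsto y\otimes\alpha^2+1\otimes y$. The automorphism takes $f$ to $1\otimes\gamma$, so $\chi$ is bijective.

Finally, the degree two part of $\OA\otimes_{\OB}\OA$ is $A\,\dd y\otimes_BA\,\dd y\cong A\otimes_BA\neq0$, while $\OA\otimes\OH$ vanishes in degree two.
\end{proof}

\end{document}
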